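\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{fullpage}

\title{Second order free cumulants: a short proof of the anti-commutator formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\NC}{\mathcal{NC}}
\newcommand{\PS}{\mathcal{PS}_{\NC}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\wh}{\widehat}
\newcommand{\freec}[2]{\kappa_{#1}^{#2}}

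\begin{document}

\begin{abstract}
For second order free variables $a$ and $b$, Munoz George and Perales wrote the cumulants $\freec{n,m}{ab+ba}$ as sums over certain non-crossing annular partitioned permutations with bipartite graph. Their argument rests on the Mingo--Speicher--Tan formula for cumulants of products and on a separate connectivity result. We give a short proof that assumes neither, and starts from the moment-cumulant relation and the vanishing of mixed cumulants. Its main step is a single cycle-counting identity, which handles the first order formula and both sums of the second order formula at once.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Freeness describes the limiting moments of many families of independent random matrices, and second order freeness \cite{MS06} describes the fluctuations of these moments. Both notions amount to the vanishing of mixed cumulants \cite{NS06,CMSS07}. In principle, then, the cumulants $\freec{n}{a},\freec{n,m}{a},\freec{n}{b},\freec{n,m}{b}$ of two second order free variables determine those of any polynomial in $a$ and $b$, and one would like explicit formulas.

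In the first order, Nica and Speicher found such formulas for the product \cite{NS96} and the commutator \cite{NS98}, and Perales found one for the anti-commutator \cite{Per23}. Munoz George and Perales \cite{MP25} treated all three in the second order. Their product formula has since been turned into an identity of $R$-transforms \cite{ALS26}. This note concerns their main theorem, on the anti-commutator. It is phrased in terms of the following graph.

\begin{definition}[\cite{Per23}]\label{def:graph}
Let $\cU$ be a partition of a finite union of pairs $\{2k-1,2k\}$. The graph $\GG_\cU$ has one vertex for each block of $\cU$. For each pair $\{2k-1,2k\}$ it has one edge, labeled $k$, whose ends are the blocks of $2k-1$ and of $2k$. Loops and parallel edges may occur. For a permutation $\pi$, we write $\GG_\pi$ for the graph of its partition into cycles.
\end{definition}

Put $\gamma_{n,m}:=(1,\dots,n)(n+1,\dots,n+m)$. The two kinds of non-crossing annular partitioned permutations, $S_{\NC}(n,m)$ and $S'_{\NC}(n,m)$, are recalled in Definition \ref{def:nc}. A permutation \emph{separates even} if each of its cycles has at most one even entry.

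\begin{definition}[\cite{MP25}]\label{def:sets}
Let $n,m\geq1$.
\begin{enumerate}
\item $\JJ_{2n,2m}$ is the set of $\pi\in S_{\NC}(2n,2m)$ for which $\GG_\pi$ is bipartite and $\pi^{-1}\gamma_{2n,2m}$ separates even. We will see that $\GG_\pi$ is then connected. Write $\pi=\pi'\sqcup\pi''$ for its two vertex classes, with the cycle of $1$ in $\pi'$.
\item $\XX_{2n,2m}$ is the set of $(\cU,\pi)\in S'_{\NC}(2n,2m)$ for which $\GG_\cU$ is connected and bipartite. Write $\pi=\pi'\sqcup\pi''\sqcup A\sqcup B$, where $A\subset\{1,\dots,2n\}$ and $B$ are the two cycles sharing a block of $\cU$, the set $\pi'$ is the rest of the vertex class of $A\cup B$, and $\pi''$ is the other class.
\end{enumerate}
\end{definition}

For a variable $c$ and a set of cycles $\rho$, let $\freec{\rho}{c}:=\prod_{C\in\rho}\freec{|C|}{c}$.

\begin{theorem}[{\cite[Theorem 1.3]{MP25}}]\label{thm:main}
If $a$ and $b$ are second order free, then for all $n,m\geq1$,
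\begin{equation}\label{eq:main}
\freec{n,m}{ab+ba}=\sum_{\pi\in\JJ_{2n,2m}}\left(\freec{\pi'}{a}\freec{\pi''}{b}+\freec{\pi'}{b}\freec{\pi''}{a}\right)
+\sum_{(\cU,\pi)\in\XX_{2n,2m}}\left(\freec{|A|,|B|}{a}\freec{\pi'}{a}\freec{\pi''}{b}+\freec{|A|,|B|}{b}\freec{\pi'}{b}\freec{\pi''}{a}\right).
\end{equation}
\end{theorem}

The only earlier proof we know is that of \cite{MP25}. It begins by quoting the formula of Mingo, Speicher and Tan for second order cumulants of products \cite[Theorem 3]{MST09}. That formula is a substantial result, proved through a study of partial orders on annular permutations; see \cite{KS00} and \cite{AMS25} for its first and third order counterparts. The first sum in \eqref{eq:main} then needs a connectivity result \cite[Proposition 3.4]{MP25}, obtained by restricting annular permutations and distinguishing cases. The second sum is reduced to the first order theory of \cite{Per23} and \cite[Lemma 14]{MST09}.

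Our proof uses none of these results. We expand a \emph{moment} of $ab+ba$ in cumulants of $a$ and $b$. Each partitioned permutation in the expansion has a \emph{contraction} on half as many points, which records the components and the faces of its graph. The extent to which a partitioned permutation fails to be non-crossing is measured by a non-negative integer, its \emph{defect}. Proposition \ref{prop:key} shows that the defect equals the defect of the contraction plus a term coming from the components. Consequently, grouping the terms by their contraction gives the moment-cumulant relation of $ab+ba$, and the cumulants can be read off. The connectivity result takes one line.

\begin{remark}
Several ingredients are borrowed. Reading the choices between $ab$ and $ba$ as colorings of a graph is the idea of \cite{Per23}. The face permutation $I\pi$ and its link with $\pi^{-1}\gamma_{2n,2m}$ appear in \cite[Section 4.3]{MP25}, where they describe $\JJ_{2n,2m}$ after Theorem \ref{thm:main} has been proved. The doubling $\gamma\mapsto\wh\gamma$, Lemma \ref{lem:return}, and the plan of comparing two expansions of a moment by induction come from \cite{MST09}. The defect is the slack in the triangle inequality of \cite[Section 4]{CMSS07}. Contraction is similar in spirit to the passage from ordinary to fully simple maps in \cite{BG20,BCDG19}. What we add is the identity \eqref{eq:key}. It holds for \emph{all} partitioned permutations, which is why no structure theory of the non-crossing ones is needed.
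\end{remark}

\textbf{Organization of the paper.}
Section \ref{sec:prelim} collects the definitions and proves the few standard facts that we use. Theorem \ref{thm:main} is proved in Section \ref{sec:anti}. Section \ref{sec:more} notes what else the same argument gives.

\section{Preliminaries}\label{sec:prelim}

Throughout, $E$ is a non-empty finite set of positive integers, and $[n]:=\{1,\dots,n\}$.

\subsection{Partitions and permutations}

Partitions of $E$ are ordered by declaring $\cU\leq\cV$ when $\cU$ refines $\cV$. The join is written $\vee$, and $1_E$ is the partition with one block. Permutations in $S_E$ are composed from right to left. In a join or an inequality, a permutation $\pi$ stands for its partition into cycles $P_\pi$. The symbol $\#(\cdot)$ counts blocks or cycles.

We start with the classical inequality expressing that genus is non-negative.

\begin{lemma}\label{lem:euler}
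For $\pi,\gamma\in S_E$ we have $\#(\pi)+\#(\pi^{-1}\gamma)+\#(\gamma)\leq|E|+2\#(\pi\vee\gamma)$.
\end{lemma}

\begin{proof}
Multiplying by a transposition $(i,j)$ splits a cycle if that cycle contains both $i$ and $j$, and otherwise merges the cycles of $i$ and $j$. We use induction on $|E|-\#(\pi)$. Equality holds when $\pi$ is the identity. Otherwise take $i\neq j$ in one cycle of $\pi$ and let $\rho:=\pi\,(i,j)$, so that $\#(\pi)=\#(\rho)-1$ and $\pi^{-1}\gamma=(i,j)\rho^{-1}\gamma$. Replacing $\rho$ by $\pi$ therefore does not increase the left side. The right side changes only if $i$ and $j$ lie in different blocks of $\rho\vee\gamma$. In that case they lie in different cycles of $\rho^{-1}\gamma$, and both sides drop by $2$.
\end{proof}

For $\rho\in S_E$ and $Y\subset E$, let $\rho|_Y\in S_Y$ be obtained by erasing from the cycles of $\rho$ all entries outside $Y$. It sends $y$ to the first of $\rho(y),\rho^2(y),\dots$ that lies in $Y$, and $\rho^{-1}|_Y=(\rho|_Y)^{-1}$.

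\begin{lemma}[{cf.\ \cite[Lemma 6]{MST09}}]\label{lem:return}
If $\tau\in S_E$ fixes every point outside $Y$, then $\rho\tau$ and $\rho$ have the same cycles disjoint from $Y$, and $(\rho\tau)|_Y=\rho|_Y\,\tau|_Y$.
\end{lemma}

\begin{proof}
The first claim holds because $\rho\tau$ and $\rho$ agree outside $Y$. For the same reason, the orbit of $y\in Y$ under $\rho\tau$ runs through $\rho(\tau(y)),\rho^2(\tau(y)),\dots$ until it returns to $Y$.
\end{proof}

\subsection{Partitioned permutations}

A \emph{partitioned permutation} of $E$ is a pair $(\cU,\pi)$ formed by a partition and a permutation of $E$ with $\pi\leq\cU$. We identify a permutation $\pi$ with the pair $(P_\pi,\pi)$. Let $\gamma_n:=(1,\dots,n)$.

\begin{definition}\label{def:nc}
We use the usual three families of non-crossing objects.
\begin{enumerate}
\item $\NC(n)$ consists of the $\pi\in S_{[n]}$ with $\#(\pi)+\#(\pi^{-1}\gamma_n)=n+1$. These are the non-crossing partitions, with each block read as an increasing cycle \cite{Bia97}.
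\item $S_{\NC}(n,m)$ consists of the $\pi\in S_{[n+m]}$ with $\pi\vee\gamma_{n,m}=1_{[n+m]}$ and $\#(\pi)+\#(\pi^{-1}\gamma_{n,m})=n+m$.
\item $S'_{\NC}(n,m)$ consists of the pairs $(\cU,\pi)$ where $\pi=\pi_1\times\pi_2\in\NC(n)\times\NC(m)$ and $\cU$ arises from $P_\pi$ by merging one cycle of $\pi_1$ with one cycle of $\pi_2$.
\end{enumerate}
\end{definition}

As in \cite{CMSS07}, a single condition covers all three. Define the \emph{defect} of $(\cU,\pi)$ relative to $\gamma\in S_E$ by
\begin{equation}\label{eq:defect}
d_\gamma(\cU,\pi):=|E|+2\#(\cU\vee\gamma)-2\#(\cU)+\#(\pi)-\#(\gamma)-\#(\pi^{-1}\gamma),
\end{equation}
and let
\[
\PS(\gamma):=\{(\cU,\pi):\ \cU\vee\gamma=1_E\ \text{ and }\ d_\gamma(\cU,\pi)=0\}.
\]

\begin{lemma}\label{lem:defect}
The following hold.
\begin{enumerate}
\item Defects are non-negative.
\item $\PS(\gamma_n)=\NC(n)$ and $\PS(\gamma_{n,m})=S_{\NC}(n,m)\sqcup S'_{\NC}(n,m)$.
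\item $(1_E,\gamma)\in\PS(\gamma)$, and any other $(1_E,\sigma)\in\PS(\gamma)$ has $\#(\sigma)<\#(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:defect},
\[
d_\gamma(\cU,\pi)=d_\gamma(P_\pi,\pi)+2\Big[\big(\#(\pi)-\#(\cU)\big)-\big(\#(\pi\vee\gamma)-\#(\cU\vee\gamma)\big)\Big].
\]
The first term is non-negative by Lemma \ref{lem:euler}. So is the bracket: $\cU$ is reached from $P_\pi$ by merging two blocks $\#(\pi)-\#(\cU)$ times, and each merger lowers the number of blocks of the join with $\gamma$ by at most one.

(2) Membership in $\PS(\gamma)$ thus means that $\cU\vee\gamma=1_E$, $d_\gamma(P_\pi,\pi)=0$, and $\#(\pi)-\#(\cU)=\#(\pi\vee\gamma)-1$. If $\pi\vee\gamma=1_E$, this says that $\cU=P_\pi$ and that $\pi$ is in $\NC(n)$ or $S_{\NC}(n,m)$, respectively. Otherwise $\gamma=\gamma_{n,m}$ and $\pi=\pi_1\times\pi_2$. Then $d_\gamma(P_\pi,\pi)$ is the sum of the defects of $\pi_1$ and $\pi_2$, so it vanishes exactly when both are non-crossing. The other two conditions say that there is a single merger, between a cycle of $\pi_1$ and one of $\pi_2$.

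(3) We have $d_\gamma(1_E,\sigma)=\big(|E|-\#(\sigma^{-1}\gamma)\big)+\#(\sigma)-\#(\gamma)$. The first term is zero if $\sigma=\gamma$ and positive otherwise.
\end{proof}

\subsection{Free cumulants}

A \emph{second order non-commutative probability space} $(\cA,\varphi,\varphi^2)$ consists of a unital complex algebra, a tracial linear functional with $\varphi(1)=1$, and a symmetric\footnote{Symmetry only lightens the notation. Without it, admit a permutation with two cycles in \eqref{eq:mc} only if all entries of one cycle are smaller than all entries of the other, and list that cycle first. Every moment and cumulant needed below is then of this form.} bilinear form $\varphi^2$ that is tracial in each argument and vanishes when either argument is $1$.

Let $x=(x_i)$ be a family in $\cA$. If $\gamma\in S_E$ is a single cycle $(i_1,\dots,i_n)$, put
\[
\varphi[\gamma](x):=\varphi(x_{i_1}\cdots x_{i_n}),\qquad \kappa[\gamma](x):=\kappa_n(x_{i_1},\dots,x_{i_n}).
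\]
If $\gamma=(i_1,\dots,i_n)(j_1,\dots,j_m)$ has two cycles, put
\[
\varphi[\gamma](x):=\varphi^2(x_{i_1}\cdots x_{i_n},\,x_{j_1}\cdots x_{j_m}),\qquad
\kappa[\gamma](x):=\kappa_{n,m}(x_{i_1},\dots,x_{i_n},x_{j_1},\dots,x_{j_m}).
\]
By Lemma \ref{lem:defect}(2) and relabeling, the relations that define the \emph{free cumulants} $\kappa_n$ and $\kappa_{n,m}$ take the common form
\begin{equation}\label{eq:mc}
\varphi[\gamma](x)=\sum_{(\cV,\sigma)\in\PS(\gamma)}\ \prod_{V\in\cV}\kappa[\sigma|_V](x)\qquad\text{for all $E$ and $\gamma\in S_E$ with }\#(\gamma)\leq2.
\end{equation}
Here each $\sigma|_V$ again has at most two cycles. When every $x_i$ equals $c$, we write $\varphi^c[\gamma]$ and $\kappa^c[\gamma]$. Thus $\kappa^c[\gamma_n]=\freec{n}{c}$ and $\kappa^c[\gamma_{n,m}]=\freec{n,m}{c}$.

\begin{remark}\label{rem:unique}
For fixed $x$, the numbers $\kappa[\gamma](x)$ are the only solution of the system \eqref{eq:mc}. Indeed, $(1_E,\gamma)$ contributes the unknown indexed by $\gamma$. By Lemma \ref{lem:defect}(3), each factor of any other term has either $|V|<|E|$, or $V=E$ and $\#(\sigma)<\#(\gamma)$. Uniqueness follows by induction on $|E|$ and, for fixed $E$, on $\#(\gamma)$.
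\end{remark}

As in \cite{MP25}, we use second order freeness in its cumulant form \cite[Section 7]{CMSS07}: $a$ and $b$ are \emph{second order free} if and only if every cumulant $\kappa_n$ or $\kappa_{n,m}$ with entries in $\{a,b\}$ vanishes as soon as both letters occur.

\section{Anti-commutator}\label{sec:anti}

In this section $a$ and $b$ are second order free and $c:=ab+ba$. We first expand the moments of $c$.

\begin{notation}
Let $\wh E:=\bigcup_{k\in E}\{2k-1,2k\}$, let $2E$ be the set of its even elements, and let $I\in S_{\wh E}$ be the product of the transpositions $(2k-1,2k)$. The \emph{double} of $\gamma\in S_E$ is the permutation $\wh\gamma\in S_{\wh E}$ given by
\[
\wh\gamma(2k-1):=2k,\qquad\wh\gamma(2k):=2\gamma(k)-1.
\]
Its cycles are those of $\gamma$ with each entry $k$ replaced by $2k-1,2k$. In particular, the double of $\gamma_{n,m}$ is $\gamma_{2n,2m}$.

Let $p=(\cU,\pi)$ be a partitioned permutation of $\wh E$ with at most two cycles in each block. Its \emph{weight} is
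\begin{equation}\label{eq:weight}
w(p):=\sum_{f}\ \prod_{U\in\cU}\kappa^{f(U)}[\pi|_U],
\end{equation}
where $f$ runs over the \emph{proper colorings} of $\GG_\cU$. These are the assignments of a letter $a$ or $b$ to each vertex such that the two ends of every edge get different letters.
\end{notation}

\begin{proposition}\label{prop:moments}
If $\gamma\in S_E$ has at most two cycles, then $\varphi^c[\gamma]=\sum_{p\in\PS(\wh\gamma)}w(p)$.
\end{proposition}

\begin{proof}
Choosing $ab$ or $ba$ in each factor gives $\varphi^c[\gamma]=\sum_x\varphi[\wh\gamma](x)$, summed over the families $(x_i)_{i\in\wh E}$ in which each $(x_{2k-1},x_{2k})$ is $(a,b)$ or $(b,a)$. Expand each summand by \eqref{eq:mc}. Since mixed cumulants vanish, the term of $(\cU,\pi)$ survives only for those $x$ that are constant on the blocks of $\cU$. These $x$ are exactly the proper colorings of $\GG_\cU$.
\end{proof}

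We will sort the terms of this sum according to the following data.

\begin{definition}
Let $p=(\cU,\pi)$ be any partitioned permutation of $\wh E$. Its \emph{contraction} is the pair $\bar p=(\cV,\sigma)$, where $\cV$ is the partition of $E$ into the edge sets of the connected components of $\GG_\cU$, and $\sigma\in S_E$ is defined by
\[
(I\pi)|_{2E}(2k)=2\sigma(k).
\]
\end{definition}

\begin{proposition}\label{prop:key}
Let $p=(\cU,\pi)$ be any partitioned permutation of $\wh E$, let $\bar p=(\cV,\sigma)$, and let $\gamma\in S_E$ be arbitrary. Then:
\begin{enumerate}
\item $\sigma\leq\cV$, so that $\bar p$ is a partitioned permutation of $E$;
\item $\#(\cU\vee\wh\gamma)=\#(\cV\vee\gamma)$;
\item $\pi^{-1}\wh\gamma$ separates even if and only if $\sigma=\gamma$;
\item the defects satisfy
\begin{equation}\label{eq:key}
d_{\wh\gamma}(p)=d_\gamma(\bar p)+d_{\wh\sigma}(p).
\end{equation}
\end{enumerate}
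\end{proposition}

\begin{proof}
By the definition of $\GG_\cU$, the blocks of $\cU\vee I$ are the sets $\wh V$ with $V\in\cV$. They are invariant under $I$ and $\pi$, hence under $I\pi$, which gives (1). Since $I\leq\wh\gamma$ as partitions, we have $\cU\vee\wh\gamma=(\cU\vee I)\vee\wh\gamma$. The blocks of this join are the sets $\wh W$ with $W\in\cV\vee\gamma$, which gives (2).

Let $\tau\in S_{\wh E}$ fix the odd numbers and send $2k$ to $2\gamma(k)$. Then $\wh\gamma=I\tau$, so $\pi^{-1}\wh\gamma=(I\pi)^{-1}\tau$. By Lemma \ref{lem:return} with $Y=2E$,
\[
(\pi^{-1}\wh\gamma)|_{2E}(2k)=2\,\sigma^{-1}\gamma(k).
\]
Separating even means that this permutation of $2E$ is the identity, so (3) follows. The same lemma shows that
\[
\#(\pi^{-1}\wh\gamma)=\#(\sigma^{-1}\gamma)+r,
\]
where $r$ is the number of cycles of $I\pi$ with no even entry. Substituting this, (2), and $\#(\wh\gamma)=\#(\gamma)$ in \eqref{eq:defect}, we get
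\[
d_{\wh\gamma}(p)-d_\gamma(\bar p)=|E|-2\#(\cU)+\#(\pi)+2\#(\cV)-\#(\sigma)-r.
\]
The right side does not depend on $\gamma$, so we may evaluate the left side at $\gamma=\sigma$. By (1) we have $\cV\vee\sigma=\cV$, and then \eqref{eq:defect} gives $d_\sigma(\bar p)=0$. Hence the difference equals $d_{\wh\sigma}(p)$.
\end{proof}

We can now identify the cumulants of $c$ of both orders.

\begin{theorem}\label{thm:uniform}
If $\gamma\in S_E$ has at most two cycles, then $\kappa^c[\gamma]$ is the sum of $w(\cU,\pi)$ over all $(\cU,\pi)\in\PS(\wh\gamma)$ such that
\begin{equation}\label{eq:conditions}
\GG_\cU\text{ is connected}\qquad\text{and}\qquad\pi^{-1}\wh\gamma\text{ separates even}.
\end{equation}
\end{theorem}

\begin{proof}
Call this sum $K(\gamma)$. For a partitioned permutation $(\cV,\sigma)$ of $E$, let $\FF(\cV,\sigma)$ be the set of partitioned permutations $p$ of $\wh E$ with $\bar p=(\cV,\sigma)$ and $d_{\wh\sigma}(p)=0$. Defects are non-negative, so the left side of \eqref{eq:key} vanishes exactly when both terms on the right do. Together with Proposition \ref{prop:key}(2), this gives
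\begin{equation}\label{eq:fibers}
\PS(\wh\gamma)=\bigsqcup_{(\cV,\sigma)\in\PS(\gamma)}\FF(\cV,\sigma).
\end{equation}
By Proposition \ref{prop:key}(3), the conditions \eqref{eq:conditions} say that the contraction is $(1_E,\gamma)$. Hence $K(\gamma)$ is the total weight of $\FF(1_E,\gamma)$.

Now fix $(\cV,\sigma)\in\PS(\gamma)$. Splitting a graph into its components shows that to choose $p$ with contraction $(\cV,\sigma)$ is to choose, independently for each $V\in\cV$, a partitioned permutation $p_V$ of $\wh V$ with contraction $(1_V,\sigma|_V)$. Every term in \eqref{eq:defect} is additive over the sets $\wh V$, and a proper coloring is chosen independently on each component. Therefore
\[
d_{\wh\sigma}(p)=\sum_{V\in\cV}d_{\wh{\sigma|_V}}(p_V)\qquad\text{and}\qquad w(p)=\prod_{V\in\cV}w(p_V).
\]
By non-negativity again, $p\in\FF(\cV,\sigma)$ if and only if $p_V\in\FF(1_V,\sigma|_V)$ for every $V$. So the total weight of $\FF(\cV,\sigma)$ is $\prod_{V\in\cV}K(\sigma|_V)$. Proposition \ref{prop:moments} and \eqref{eq:fibers} now give
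\[
\varphi^c[\gamma]=\sum_{(\cV,\sigma)\in\PS(\gamma)}\ \prod_{V\in\cV}K(\sigma|_V)
\]
for every $\gamma$ with at most two cycles. This is the system \eqref{eq:mc}, so $K(\gamma)=\kappa^c[\gamma]$ by Remark \ref{rem:unique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:uniform} with $E=[n+m]$ and $\gamma=\gamma_{n,m}$. Let $p=(\cU,\pi)$ belong to $\PS(\wh\gamma)=S_{\NC}(2n,2m)\sqcup S'_{\NC}(2n,2m)$. Its contraction $(\cV,\sigma)$ lies in $\PS(\gamma)$ by \eqref{eq:fibers}. For each kind of $p$, one of the conditions \eqref{eq:conditions} can be dropped.
\begin{itemize}
\item Suppose that $p\in S_{\NC}(2n,2m)$ and $\pi^{-1}\wh\gamma$ separates even. Then $\sigma=\gamma$, so $\cV=\cV\vee\sigma=\cV\vee\gamma=1_E$. Thus $\GG_\pi$ is connected.
\item Suppose that $p\in S'_{\NC}(2n,2m)$ and $\GG_\cU$ is connected, that is, $\cV=1_E$. As $I$ and $\pi$ preserve $[2n]$, the permutation $\sigma$ preserves $[n]$, and so $\#(\sigma)\geq2$. Lemma \ref{lem:defect}(3) forces $\sigma=\gamma$. Thus $\pi^{-1}\wh\gamma$ separates even.
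\end{itemize}
Hence the $p$ that satisfy \eqref{eq:conditions} and have a bipartite graph form exactly the set $\JJ_{2n,2m}\sqcup\XX_{2n,2m}$. A graph that is not bipartite has no proper coloring, and so has weight zero. A connected bipartite graph has exactly two, each giving $a$ to one vertex class and $b$ to the other. For such a graph, \eqref{eq:weight} is the corresponding summand of \eqref{eq:main}.
\end{proof}

\subsection{The case \texorpdfstring{$n=m=1$}{n=m=1}}

Let us see how contraction separates the two terms of $\varphi^2(c,c)=\freec{2}{c}+\freec{1,1}{c}$. Ten elements of $\PS(\gamma_{2,2})$ have a bipartite graph, and all ten graphs are connected.

The permutation $(1,4)(2,3)$ and the four transpositions $(1,3)$, $(1,4)$, $(2,3)$, $(2,4)$ have $\sigma=(1,2)$, so their weights add up to $\freec{2}{c}$. The other five elements have $\sigma=(1)(2)$. One is $\pi=(1,3)(2,4)$, for which $I\pi=(1,4)(2,3)$. In the remaining four, $\pi$ is the identity and $\cU$ merges a point of $\{1,2\}$ with a point of $\{3,4\}$. Their weights give
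\[
\freec{1,1}{ab+ba}=2\freec{2}{a}\freec{2}{b}+4\freec{1,1}{a}(\freec{1}{b})^2+4\freec{1,1}{b}(\freec{1}{a})^2,
\]
in agreement with \cite{MP25}.

\section{Commutator, product, and higher orders}\label{sec:more}

The proof of Theorem \ref{thm:uniform} uses two properties of the weight: it expands the moments as in Proposition \ref{prop:moments}, and it is multiplicative over connected components. We record three variations, none of which was needed above.

\begin{remark}[Commutator and product]
For $c=\alpha\,ab+\beta\,ba$, multiply the term of $f$ in \eqref{eq:weight} by $\alpha^{j}\beta^{|E|-j}$, where $j$ counts the $k\in E$ for which the block of $2k-1$ is colored $a$. Both properties persist, so Theorem \ref{thm:uniform} holds with this weight. The choices $(\alpha,\beta)=(1,-1)$ and $(1,0)$ give the expansions from which Sections 5 and 6 of \cite{MP25} start. We do not revisit the cancellations and reindexings carried out there.
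\end{remark}

\begin{remark}[Products as arguments]
For any family $x$ in $\cA$, put $y_k:=x_{2k-1}x_{2k}$ and $w(\cU,\pi):=\prod_{U\in\cU}\kappa[\pi|_U](x)$. Since $\varphi[\gamma](y)=\varphi[\wh\gamma](x)$, both properties hold. The argument that the second condition in \eqref{eq:conditions} implies the first applies to every element of $\PS(\wh\gamma)$. So $\kappa[\gamma](y)$ is the total weight of those $(\cU,\pi)\in\PS(\wh\gamma)$ for which $\pi^{-1}\wh\gamma$ separates even. This recovers \cite[Theorem 3]{MST09} for products of two factors, the case quoted in \cite{MP25}.
\end{remark}

\begin{remark}[Higher orders]
In \cite[Section 7]{CMSS07}, cumulants of all orders are determined by \eqref{eq:mc} with no restriction on $\#(\gamma)$, and freeness of all orders is the vanishing of all mixed cumulants. Up to the end of the proof of Theorem \ref{thm:uniform}, the bound of two cycles served only to make $\varphi[\,\cdot\,]$ and $\kappa[\,\cdot\,]$ defined. Hence, if $a$ and $b$ are free of all orders, Theorem \ref{thm:uniform} holds for every $\gamma$ with the same proof.
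\end{remark}

\end{document}
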